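# A short proof of the Hamkins–Leibman–Löwe theorem on the modal logics of forcing classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins, Leibman and Löwe determined or bounded the modal logics of collapse, Cohen, closed, CH-preserving, c.c.c., proper and $\omega_1$-preserving forcing, among others. We give a short proof of their classification. One definable set of ordinals, controlled by counting names, yields all the S4.3 and S4.2 upper bounds. The proof needs no unravelling of frames, no intermediate model theorem and no uniqueness theorem for collapsing algebras.

## 1. The theorem and what is new

Let $\Gamma$ be a definable class of forcing notions, taken up to forcing equivalence and reinterpreted in each model. Read $\Box\sigma$ as "every poset in $\Gamma$ forces $\sigma$", and put $\Diamond=\neg\Box\neg$.

Let $\mathrm{Log}_\Gamma(W)$ be the set of modal formulas all of whose substitution instances by sentences of set theory hold in the model $W$. Let $\mathrm{Log}_\Gamma$ be the set of those whose instances are all provable in the base theory. The base theory is ZFC, except that for $\chi$-preserving forcing it is $\mathrm{ZFC}+\chi$.

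The logics S4.2 and S4.3 extend S4 by, respectively,
$$
(.2)\quad \Diamond\Box p\to\Box\Diamond p,\qquad\qquad
(.3)\quad \Diamond p\wedge\Diamond q\to\Diamond\big((p\wedge\Diamond q)\vee(q\wedge\Diamond p)\big).
$$
The logic S4.tBA is the logic of the finite preorders whose poset of clusters is isomorphic to $\mathcal P(n)\setminus\{n\}$ for some $n\ge1$.

Below, $L$ is any model of $\mathrm{ZFC}+V{=}L$. The cardinal $\kappa$ is infinite, regular, and has a definition that is absolute to $\Gamma$-extensions.

**Theorem** (Hamkins–Leibman–Löwe [7]). *Assume ZFC is consistent.*

**(A)** *$\mathrm{Log}_\Gamma=\mathrm{S4.3}$ for the class of collapses $\mathrm{Coll}(\kappa,\theta)$, the class of Cohen forcings $\mathrm{Add}(\kappa,\theta)$, and the class of Lévy collapses $\mathrm{Coll}(\omega,{<}\theta)$. Here $\theta$ ranges over the ordinals.*

**(B)** *$\mathrm{Log}_\Gamma=\mathrm{S4.2}$ for ${<}\kappa$-closed forcing (in particular countably closed forcing), and for CH-preserving, GCH-preserving and $\neg$CH-preserving forcing.*

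**(C)** *For c.c.c., proper, semiproper, stationary-preserving, cardinal-preserving, $\omega_1$-preserving and countably distributive forcing, $\mathrm{Log}_\Gamma(L)$ is contained in S4.3 and does not contain (.2).*

**(D)** *For $\omega_1$-preserving forcing, $\mathrm{Log}_\Gamma(L)\subseteq\mathrm{S4.tBA}$.*

Parts (C) and (D) pass to the smaller set $\mathrm{Log}_\Gamma$. Our proof also gives (D) for countably distributive forcing.

### Previous work

The theorem collects Theorems 24, 27, 28, 31, 32, 34–37 and Corollary 33 of [7], which builds on Hamkins and Löwe [8]. I know of no other proof of the whole classification. Later treatments [4, 9, 12] keep the same framework. Hamkins and Linnebo [9] streamline it by using dials in place of switches, as we shall. Wołoszyn's recent treatment of Boolean algebra frames [12] still proceeds by unravelling.

### What is new

The main simplification is that the classes need not be given separate control statements. A single set $X$ of ordinals, recording where cardinal arithmetic differs from that of $L$, serves for all of them. The replacements are as follows.

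| In [7] | Here |
|---|---|
| Separate ratchets from collapsed cardinals, the size of $2^\kappa$, and "forcing distance", the last using the intermediate model theorem | The supremum of $X$ |
| Higher stationary-set buttons or imported buttons for (B), and three kinds of switches | Initial segments and the supremum of the same $X$ |
| Completeness of S4.2 for pre-Boolean algebras, imported from [8] | A one-line map, (3) below |
| The uniqueness theorem for collapsing algebras | A dense subset of a product of two trees |

Several ingredients are borrowed.

- The statements defining $X$ are transfinite versions of buttons due to Friedman, Fuchino and Sakai [6, §5], who proved their independence for the class of all forcing.
- Labelling frames by sentences, and reading switches from the finite part of an ordinal, come from [7, 8]. So do the uses of common extensions, stationary partitions and a Suslin tree.
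- The map (3) extends the usual maximum map on the nerve of a poset (see [3]). The existence of such a map goes back to [11].

No lemma of [6], [7] or [8] is assumed. Besides basic forcing [10] and canonical models [5], we quote only the classical facts on Suslin trees stated in §5.4.

### Conventions

We work with countable, possibly ill-founded, models. Thus $W\models\Box\sigma$ if and only if $\sigma$ holds in every $\Gamma$-extension of $W$. By the completeness theorem, $\mathrm{Log}_\Gamma$ is the intersection of the sets $\mathrm{Log}_\Gamma(W)$ over the models $W$ of the base theory.

We take $\mathrm{Coll}(\kappa,\theta)$ to be the tree $\theta^{<\kappa}$. The poset $\mathrm{Add}(\kappa,\theta)$ consists of the partial functions $\theta\times\kappa\to2$ of size less than $\kappa$. The poset $\mathrm{Coll}(\omega,{<}\theta)$ is the finite-support product of the $\mathrm{Coll}(\omega,\zeta)$ for $\zeta<\theta$.

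We use the following counting fact.

> **(N)** Let $\lambda$ be an infinite cardinal of $W$. Forcing with a poset $\mathbb Q$ of size at most $\lambda$ preserves the cardinals above $\lambda$ and forces $|\mathcal P(\lambda)|\le(2^\lambda)^W$.

Indeed, $\mathbb Q$ is $\lambda^+$-c.c., and every subset of $\lambda$ in the extension has a name coded by a subset of $\lambda\times\mathbb Q$. In particular, if $W\models\mathrm{GCH}$, then in the extension GCH holds at all cardinals $\ge|\lambda|$.

## 2. Lower bounds

Every class in the theorem contains trivial forcing. Each is also *transitive*: a $\Gamma$-extension of a $\Gamma$-extension is a $\Gamma$-extension. For (B)–(D) this is the usual closure under two-step iteration, and for (A) we check it below. So the axioms of S4 hold in every model of the base theory.

Since $\Gamma$-extensions satisfy the base theory, $\mathrm{Log}_\Gamma$ is closed under necessitation as well as modus ponens. It remains to verify (.3) for (A) and (.2) for (B).

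**The classes in (A).** Write $\mathbb P_\theta$ for the $\theta$th poset of the class. We claim that
$$
\mathbb P_\theta\times\mathbb P_\eta\simeq\mathbb P_\eta\qquad\text{whenever }\theta\le\eta. \tag{1}
$$

For Cohen forcing, the index sets of the two sides have the same size.

For collapses we may assume $\theta\ge2$, since otherwise $\mathbb P_\theta$ is trivial. The pairs of sequences of equal length form a dense copy of $(\theta\times\eta)^{<\kappa}$ in the product. If $\eta$ is infinite, this tree is isomorphic to $\eta^{<\kappa}$. If $\eta$ is finite, both trees embed densely in $2^{<\kappa}$: code the letters by a finite maximal prefix-free set of binary words.

For Lévy collapses, apply the collapse case in each coordinate below $\theta$. This proves (1).

Forcing with $\mathbb P_\theta$ does not change $\mathbb P_\eta$, because it adds no sequences of ordinals of length less than $\kappa$ (take $\kappa=\omega$ for Lévy collapses). So (1) gives transitivity.

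Now suppose $W\models\Diamond\sigma\wedge\Diamond\tau$. The posets are weakly homogeneous, so some $\mathbb P_\theta$ forces $\sigma$ outright and some $\mathbb P_\eta$ forces $\tau$ outright. By symmetry, assume $\theta\le\eta$. Then (1) shows that $\mathbb P_\theta$ forces $\sigma\wedge\Diamond\tau$. This proves (.3).

**The classes in (B).** A failure of (.2) in $W$ gives conditions $p\in\mathbb P\in\Gamma$ and $q\in\mathbb Q\in\Gamma$ forcing $\Box\sigma$ and $\Box\neg\sigma$ respectively. Take a generic $G\times H$ containing $(p,q)$. We get a contradiction by finding a common $\Gamma$-extension of $W[G]$ and $W[H]$.

For ${<}\kappa$-closed forcing, $W[G\times H]$ is one, since each factor remains ${<}\kappa$-closed after forcing with the other.

For $\chi$-preserving forcing, choose $\dot{\mathbb R}$ so that $(\mathbb P\times\mathbb Q)*\dot{\mathbb R}$ forces $\chi$:

- for CH, the $\mathrm{Coll}(\omega_1,2^\omega)$ of the extension;
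- for $\neg$CH, the $\mathrm{Add}(\omega,\omega_2)$ of the extension;
- for GCH, $\mathrm{Coll}(\omega,\lambda)$ for an infinite cardinal $\lambda\ge|\mathbb P\times\mathbb Q|$ of $W$. This works by (N).

Over either $W[G]$ or $W[H]$, the rest of this forcing forces $\chi$ and so belongs to $\Gamma$. This gives the common extension.

## 3. Finite frames

We recall the standard finite model property, with its proof.

**Lemma 1.** *A formula outside S4.2 (respectively S4.3) fails at a least point of a Kripke model on a finite directed (respectively linear) preorder.*

*Proof.* The formula fails at a point of the canonical model, and the cone above that point is a directed (respectively linear) preorder [5, Ch. 5]. Identify points of the cone that agree on all subformulas. Put $[x]\le[y]$ if every subformula $\Box\psi$ true at $x$ is true at $y$. Induction shows that the truth of subformulas is preserved. The quotient map is monotone and onto, so the finite quotient is again directed (respectively linear). ∎

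Fix a transitive class $\Gamma$ containing trivial forcing, and a model $W_0$. Call the $\Gamma$-extensions of $W_0$ *worlds*. A function from worlds to a finite set is *definable* if each of its fibres is defined by a sentence.

A finite poset $P$ with least element $0$ is *controlled* if for every $m\ge1$ there are definable functions $c$ into $P$ and $d$ into $\mathbb Z/m$ such that $c(W_0)=0$ and, for every world $W$,
$$
\{(c(U),d(U)): U\text{ is a }\Gamma\text{-extension of }W\}=\{p\in P:p\ge c(W)\}\times\mathbb Z/m. \tag{2}
$$
In words, $c$ never decreases, and subject to this both values can be set at will.

**Lemma 2.**

1. *If all finite chains are controlled, then $\mathrm{Log}_\Gamma(W_0)\subseteq\mathrm{S4.3}$.*
2. *If all $\mathcal P(n)$ are controlled, then $\mathrm{Log}_\Gamma(W_0)\subseteq\mathrm{S4.2}$.*
3. *If all $\mathcal P(n)\setminus\{n\}$ with $n\ge1$ are controlled, then $\mathrm{Log}_\Gamma(W_0)\subseteq\mathrm{S4.tBA}$.*

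*Proof.* Suppose $\varphi$ fails at a least point $w_0$ of a Kripke model on a finite preorder $F$ whose poset of clusters is controlled. Take $c,d$ for $m=|F|$. For each cluster $p$ choose a surjection $e_p:\mathbb Z/m\to p$, arranging that $e_0(d(W_0))=w_0$. Put
$$f(W)=e_{c(W)}(d(W)).$$
By (2), the values of $f$ on the $\Gamma$-extensions of $W$ are exactly the points $\ge f(W)$.

Substitute for each propositional variable the sentence saying that the value of $f$ lies in the truth set of that variable. By induction on $\psi$, the resulting instance of $\psi$ holds in $W$ exactly when $\psi$ holds at $f(W)$. Hence $\varphi\notin\mathrm{Log}_\Gamma(W_0)$.

Part 1 now follows from Lemma 1. Part 3 follows from the definition of S4.tBA, since every cone in $\mathcal P(n)\setminus\{n\}$ is again a poset of that form.

For part 2, by Lemma 1 it suffices to control every finite poset $P$ with a least element $0$ and a greatest element $1$. Define $\pi:\mathcal P(P)\to P$ by
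$$
\pi(A)=\begin{cases}\max(A\cup\{0\})&\text{if $A$ is a chain},\\ 1&\text{otherwise.}\end{cases} \tag{3}
$$
This map is monotone, $\pi(\varnothing)=0$, and $\pi(A\cup\{p\})=p$ whenever $p\ge\pi(A)$. So if $(c,d)$ satisfies (2) for $\mathcal P(P)$, then $(\pi\circ c,d)$ satisfies it for $P$. ∎

Lemma 2 also contains the structural criteria of [7, Theorems 11, 13, 16]. Take $c$ to be the ratchet value or the set of pushed (weak) buttons, and read $d$ from the switches.

## 4. One set of ordinals

Let $\theta_0$ be a definable infinite cardinal of $L$. Put $\theta_{\alpha+1}=(\theta_\alpha^{++})^L$, and take suprema at limits. In any forcing extension of $L$, define
$$
X=\{\alpha:\text{there is an injection from }\theta_{\alpha+1}\text{ into }\mathcal P(\theta_\alpha)\}.
$$
By GCH, $X$ is empty in $L$. Injections persist, so $X$ can only grow under forcing. Moreover:
$$
\text{a forcing of size at most }|\theta_\beta|\text{ does not add }\beta\text{ to }X. \tag{4}
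$$
To see this, let $\lambda=|\theta_\beta|$. Then $\beta\notin X$ says that $(2^\lambda)^+\le\theta_{\beta+1}$. By (N), the cardinal $(2^\lambda)^+$ survives and still does not inject into $\mathcal P(\theta_\beta)$.

In particular, $X$ is a set in every set-forcing extension of $L$.

**Lemma 3.** *Work in a forcing extension $W$ of $L$ in which $\alpha\notin X$. Put $\mu=|\theta_\alpha|$ and $\theta=\theta_{\alpha+1}$.*

1. *For infinite regular $\nu\le\mu$, each of $\mathrm{Add}(\nu,\theta)$, $\mathrm{Coll}(\nu,\theta)$ and $\mathrm{Coll}(\omega,{<}(\theta+1))$ adds $\alpha$ to $X$, and adds no larger ordinal.*
2. *The ${<}\mu^+$-closed forcing $\mathbb C_\alpha=\mathrm{Coll}(\mu^+,\theta)$ adds $\alpha$ to $X$, and adds no other ordinal. It preserves each of CH, $\neg$CH and GCH.*

*Proof.* Since $\alpha\notin X$,
$$\theta_\alpha<\mu^+\le2^\mu<|\theta|\le\theta.$$
Cardinals of $W$ are cardinals of $L$, and there are only two $L$-cardinals in the interval $(\theta_\alpha,\theta]$. Therefore
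$$2^\mu=\mu^+\qquad\text{and}\qquad\theta=\mu^{++}.$$
Hausdorff's formula gives $\theta^\mu=\theta$. So all four posets have size at most $\theta=\theta_{\alpha+1}$, and by (4) they add no $\beta>\alpha$ to $X$.

They all add $\alpha$. Cohen forcing adds $\theta$ distinct subsets of $\nu\subseteq\theta_\alpha$. Each collapse adds an injection of $\theta$ into $(\mu^+)^W$, which already injects into $\mathcal P(\theta_\alpha)$.

The forcing $\mathbb C_\alpha$ adds no $\theta_\alpha$-sequences of ground-model elements. For $\beta<\alpha$ we have $\theta_{\beta+1}\le\theta_\alpha$. So it adds neither subsets of $\theta_\beta$ nor maps $\theta_{\beta+1}\to\mathcal P(\theta_\beta)$, and hence does not add $\beta$ to $X$.

Finally, $\mathbb C_\alpha$ adds no subsets of $\mu$ and preserves all cardinals $\le\mu^+$. Since $2^\omega\le\mu^+$, it preserves the truth value of CH. If $W\models\mathrm{GCH}$, the same facts give GCH at the cardinals $\le\mu$ in the extension, and (N) gives it at the cardinals $\ge|\theta|=\mu^+$. ∎

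## 5. Upper bounds

Let $\Gamma$ be any class in the theorem. Take $\theta_0=\kappa$ if the class is defined using $\kappa$, and $\theta_0=\omega_2^L$ otherwise. Let $W_0=L$, except that for $\neg$CH-preserving forcing we let $W_0$ be an $\mathrm{Add}(\omega,\omega_2)$-extension of $L$. By (4), $X$ is empty in $W_0$.

In every world and for every $\alpha\notin X$, the class $\Gamma$ contains one of the posets of Lemma 3:

- each class in (A) contains the corresponding poset of Lemma 3(1);
- the first six classes in (C) contain $\mathrm{Add}(\omega,\theta_{\alpha+1})$;
- the classes in (B) and (D), and countably distributive forcing, contain $\mathbb C_\alpha$.

In each world write
$$\rho=\sup\{\alpha+1:\alpha\in X\}=\omega\cdot\xi+k\qquad(k<\omega).$$
The ordinal $\rho$ is $0$ in $W_0$ and never decreases. By Lemma 3, *$\Gamma$-forcing can raise $\rho$ to any prescribed larger successor ordinal $\alpha+1$*, by adding $\alpha$ to $X$.

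Given $m$, we use $d=k\bmod m$ throughout. Each function $c$ below is definable, never decreases, and takes its least value in $W_0$. To verify (2), we therefore need only reach each prescribed pair of values.

### 5.1. Chains

Let $c=\min(\xi,n)$. Given $i$ with $c\le i\le n$ and a residue $j$, choose $k'>k$ with $k'\equiv j\pmod m$. Raise $\rho$ to $\omega\cdot\max(\xi,i)+k'$. In the extension, $(c,d)=(i,j)$.

So every finite chain is controlled, and $\mathrm{Log}_\Gamma(W_0)\subseteq\mathrm{S4.3}$. This is the upper bound in (C). Together with §2, it proves (A).

### 5.2. Power sets

Let $\Gamma$ be a class in (B), and let $c=X\cap n$. Suppose we are given $B$ with $c\subseteq B\subseteq n$ and a residue $j$. Force successively with $\mathbb C_i$ for $i\in B\setminus c$, computing each poset in the current model. Then force with $\mathbb C_\alpha$, where $\alpha\ge\max(n,\rho)$ and the finite part of $\alpha+1$ is congruent to $j$. By Lemma 3(2), the result has $(c,d)=(B,j)$.

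So every $\mathcal P(n)$ is controlled, and $\mathrm{Log}_\Gamma(W_0)\subseteq\mathrm{S4.2}$. Together with §2, this proves (B).

### 5.3. Power sets without the top

We include the standard club-shooting argument [1].

**Lemma 4.** *Let $T\subseteq S\subseteq\omega_1$ be stationary. Let $\mathbb Q$ be either a countably closed poset or the poset $\mathbb Q_S$ of closed bounded subsets of $S$, ordered by end-extension. Then $\mathbb Q$ adds no countable sequences of ordinals and keeps $T$ stationary.*

*Proof.* Fix a condition $q$, a name $\dot g$ for an $\omega$-sequence of ordinals, and a name $\dot C$ for a club in $\check\omega_1$. Take a countable elementary submodel $N$ of a large $H_\lambda$ containing $\mathbb Q,q,\dot g,\dot C$, with $\delta=N\cap\omega_1\in T$.

Choose a descending sequence of conditions of $N$, starting at $q$, that meets every dense set in $N$. This sequence has a lower bound. In the case of $\mathbb Q_S$, take its union together with $\delta\in S$, which is the limit of the maxima of its terms. The lower bound decides $\dot g$. It also forces $\dot C$ to be unbounded in $\delta$, and so forces $\delta\in\dot C\cap T$. ∎

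Let $\Gamma$ be $\omega_1$-preserving or countably distributive forcing. Let $S_0,\dots,S_{n-1}$ be the $L$-least partition of $\omega_1$ into $n$ sets that are stationary in $L$. Put
$$c=\{i<n:S_i\text{ is nonstationary}\}.$$
All worlds have the same $\omega_1$, so $c$ never decreases and is never all of $n$.

Suppose we are given $B$ with $c\subseteq B\subsetneq n$ and a residue $j$. Force with $\mathbb Q_S$ for $S=\bigcup_{i\notin B}S_i$. The union of the generic filter is a club contained in $S$, so by Lemma 4 we now have $c=B$. Then set $d=j$ by forcing with a suitable $\mathbb C_\alpha$. This forcing is countably closed, so by Lemma 4 it does not change $c$. Both steps belong to $\Gamma$.

Thus $\mathrm{Log}_\Gamma(L)\subseteq\mathrm{S4.tBA}$ for both classes. This proves (D).

### 5.4. Failure of (.2)

For countably distributive forcing, the failure follows from §5.3, because (.2) fails on the three-point fork $\mathcal P(2)\setminus\{2\}$.

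The other six classes in (C) contain all c.c.c. posets and preserve $\omega_1$. We use three classical facts (see [10]):

- $L$ has a normal Suslin tree (Jensen).
- Forcing with such a tree is c.c.c. and adds a cofinal branch.
- Every Aronszajn tree can be made a countable union of antichains by c.c.c. forcing [2].

Let $\sigma$ say that the $L$-least normal Suslin tree of $L$ has a cofinal branch. Branches persist, so $L\models\Diamond\Box\sigma$. Once the tree is a countable union of antichains, a cofinal branch would make $\omega_1^L$ countable. So also $L\models\Diamond\Box\neg\sigma$.

Hence (.2) fails in $L$. This completes the proof of (C), and of the theorem. ∎

## References

1. J. E. Baumgartner, L. A. Harrington, E. M. Kleinberg, *Adding a closed unbounded set*, J. Symbolic Logic 41 (1976), 481–482.
2. J. E. Baumgartner, J. Malitz, W. Reinhardt, *Embedding trees in the rationals*, Proc. Nat. Acad. Sci. USA 67 (1970), 1748–1753.
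3. N. Bezhanishvili, V. Marra, D. McNeill, A. Pedrini, *Tarski's theorem on intuitionistic logic, for polyhedra*, Ann. Pure Appl. Logic 169 (2018); arXiv:1701.05094.
4. A. C. Block, B. Löwe, *Modal logics and multiverses*, RIMS Kôkyûroku 1949 (2015), 5–23.
5. A. Chagrov, M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.
6. S. D. Friedman, S. Fuchino, H. Sakai, *On the set-generic multiverse*, arXiv:1607.01625.
7. J. D. Hamkins, G. Leibman, B. Löwe, *Structural connections between a forcing class and its modal logic*, Israel J. Math. 207 (2015), 617–651; arXiv:1207.5841.
8. J. D. Hamkins, B. Löwe, *The modal logic of forcing*, Trans. Amer. Math. Soc. 360 (2008), 1793–1817.
9. J. D. Hamkins, Ø. Linnebo, *The modal logic of set-theoretic potentialism and the potentialist maximality principles*, Rev. Symb. Log. 15 (2022); arXiv:1708.01644.
10. T. Jech, *Set Theory*, third edition, Springer, 2003.
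11. L. L. Maksimova, D. P. Skvortsov, V. B. Shehtman, *The impossibility of a finite axiomatization of Medvedev's logic of finitary problems*, Soviet Math. Dokl. 20 (1979), 394–398.
12. W. A. Wołoszyn, *Grzegorczyk logic unlocked*, arXiv:2505.09836.
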